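\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Riemann-Roch corrections for log terminal surfaces]
{Riemann-Roch corrections for log terminal surfaces and
problems of Wormleighton and Blache}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly what the function $m \mapsto \chi(mK_X)$ records
about the singularities of a log terminal surface $X$: it is a formal
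sum of log discrepancies, taken modulo $1$. This gives all linear
relations among the local Riemann-Roch corrections, and the minimal
period of $\chi(mK_X)$. As applications we prove Wormleighton's
conjecture on the rank of the lattice of corrections of given index,
and show that every cancelling tuple of cyclic quotient singularities
comes from subdividing $T$-singularities. We also answer, for all log
terminal singularities, Blache's question on the difference of
consecutive corrections. The cyclic case of that question is due to
Cogolludo-Agust\'in and Mart\'in-Morales.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex projective surface with log terminal
singularities. The Riemann-Roch formula for multiples of the canonical
divisor has the form
\begin{equation} \label{e.rr}
\chi(X, \co_X(mK_X)) = \chi(\co_X) + \frac{m(m-1)}{2} K_X^2 +
\sum_{x} R_x(m).
\end{equation}
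The sum is over the singular points, and $R_x$ is a periodic function
which depends only on the germ $(X,x)$. We call the left hand side the
{\em Hilbert function} of $X$. For large $|m|$ it gives the plurigenera
if $K_X$ is ample, and the anti-plurigenera if $-K_X$ is ample.

For a threefold with terminal singularities the Hilbert function
determines the basket of singularities \cite{Fletcher}. For surfaces
this is false. The correction of a $T$-singularity is zero, and nonzero
corrections can add up to zero. Such cancellation causes the period
collapse of Ehrhart quasi-polynomials studied by Kasprzyk and
Wormleighton \cite{KW}. Wormleighton \cite[Conjecture 4.8]{W}
conjectured that the corrections of the cyclic quotient singularities of
index $\ell$ generate a lattice of rank $\varphi(\ell)/2$, where
$\varphi$ is Euler's function. He checked this by computer for
$\ell \le 34$, and assumed it in his analysis of cancelling tuples of
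singularities.

Our main result (Theorem \ref{thm.main}) gives all linear relations
among the functions $R_x$, for arbitrary log terminal singularities and
for all indices at once. Let $E_v$ be the exceptional curves in a good
resolution of $(X,x)$. Suppose that $E_v$ has log discrepancy $a_v$ and
meets $\delta_v$ of the others, and form the sum
$$
d(x) = \sum_v (2 - \delta_v)[a_v],
$$
where the symbol $[a]$ is odd in $a$ and has period $1$. We prove that
a combination of the $R_x$ vanishes if and only if the same combination
of the $d(x)$ does. Thus knowing the Hilbert function of $X$ is the same
as knowing $\chi(\co_X)$, $K_X^2$ and $\sum_x d(x)$. Wormleighton's
conjecture follows, together with an unconditional classification of
cancelling tuples (Theorem \ref{thm.cancel}).

A second application concerns the size of $R_x$. Blache \cite{Blache}
posed two questions about this, which were answered for cyclic quotient
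singularities by Cogolludo-Agust\'in and Mart\'in-Morales \cite{CM}.
One of them asks whether
\begin{equation} \label{e.question}
|R_x(m+1) - R_x(m)| < 1 \quad \text{for all } m;
\end{equation}
see \cite[Section 6.8]{MM}. We prove \eqref{e.question} for every log
terminal singularity, with the sharp bound $1 - 1/I$, where $I$ is the
index. It can fail for log canonical singularities. We also show that
the bound $|R_x(m)| \le (m-1)(I-m)/I$ of the cyclic case holds in
general for $3 \le m \le I-2$, but not for $m = 2$
(Theorem \ref{thm.blache}).

The proof has two ingredients. The first is the Riemann-Roch theorem for
quotients, which writes $R_x(m)$ as a sum over the nontrivial elements
of a finite group $G \subset \GL_2(\C)$. The denominator of each term
involves both eigenvalues of the element, and in this form the relations
are hard to see. In the difference $R_x(m+1) - R_x(m)$, however, the two
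eigenvalues separate. The sum can then be regrouped over the
$G$-orbits of eigenlines, and each orbit contributes one sawtooth
function. The second ingredient is the linear independence of sawtooth
functions, which comes from the nonvanishing of Dirichlet $L$-functions
at $1$. This use of Dirichlet's theorem is familiar from the work of
Chowla and Okada on cotangent values \cite{Chowla, Okada} and from the
classification of terminal quotient singularities \cite{MS}.

\section{Background}

\subsection{Riemann-Roch for quotient singularities}
We work over $\C$. A surface singularity $(X,x)$ is log terminal if and
only if it is analytically isomorphic to $(V/G,0)$, where $V = \C^2$ and
$G \subset \GL(V)$ is a finite group acting freely on
$V \smallsetminus 0$ \cite[Proposition 4.18]{KM}. Its {\em index} $I$ is
the least positive integer such that $IK_X$ is Cartier at $x$. It equals
the order of the cyclic group $\det G$.

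Kawasaki's theorem \cite{Kawasaki}, applied to the $m$-th power of the
orbifold canonical bundle of a projective log terminal surface, says that
$$
\chi(X,\co_X(mK_X)) = \int_X e^{mK_X} \operatorname{Td}(T_X) +
\sum_x \frac{1}{|G_x|} \sum_{g \in G_x \smallsetminus 1}
\frac{\det(g)^m}{\det(1-g)}.
$$
Here the integral is taken in the orbifold sense. Algebraic proofs are
given in \cite{Toen} and, for quotients by diagonalizable groups such as
toric surfaces, in \cite[Theorem 3.1]{EG}. Subtracting the case $m = 0$
gives \eqref{e.rr}, with
\begin{equation} \label{e.R}
R_x(m) = \frac{1}{|G|} \sum_{g \in G \smallsetminus 1}
\frac{\det(g)^m - 1}{\det(1-g)}.
\end{equation}
In particular $R_x(0) = 0$ and $R_x(m+I) = R_x(m)$.

\subsection{The star-shaped resolution} \label{ss.star}
A resolution $\pi \colon Y \to X$ is {\em good} if its exceptional
divisor $\sum E_v$ has simple normal crossings. The log discrepancies
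$a_v$ are defined by $\pi^*K_X = K_Y + \sum (1-a_v)E_v$.

Let $Z \subset G$ be the subgroup of scalars. The group
$\overline{G} = G/Z$ acts faithfully on $\PP(V) = \PP^1$. Let
$L_1, \ldots, L_r \subset V$ be lines representing the orbits which have
nontrivial stabilizer in $\overline{G}$. Let $G_i \subset G$ be the
stabilizer of $L_i$, and set $n_i = |G_i/Z|$. The Riemann-Hurwitz formula
gives
\begin{equation} \label{e.hurwitz}
\frac{2}{|\overline{G}|} = 2 - r + \sum_{i=1}^r \frac{1}{n_i}.
\end{equation}
Let $L_0$ be a general line, with stabilizer $G_0 = Z$. For
$0 \le i \le r$ put $N_i = |G_i|$, and let $\lambda_i$ be the character
by which $G_i$ acts on $L_i$. Since $G$ acts freely off the origin,
$\lambda_i$ is an isomorphism onto the group of $N_i$-th roots of unity.

Let $\widetilde{V}$ be the blow-up of $V$ at $0$, and let $Y$ be the
minimal resolution of $\widetilde{V}/G$. The following description of
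$Y$ is standard; we include a proof for the sake of part (2).

\begin{lemma} \label{l.star}
(1) $Y$ is a good resolution of $V/G$. Its exceptional divisor consists
of a central curve with log discrepancy $a_0 = 2/|Z|$, and $r$ chains
attached to it. The curve at the outer end of the $i$-th chain, and the
curve of that chain which meets the central curve, have log discrepancies
$$
a_i = \frac{a_0 + p_i}{n_i} \quad \text{and} \quad
\frac{q_i a_0 + 1}{n_i}
$$
respectively, where $0 < p_i, q_i < n_i$ and
$p_i q_i \equiv 1 \pmod{n_i}$.

(2) For $0 \le i \le r$ the number $N_i a_i$ is an integer, and
$\det = \lambda_i^{N_i a_i}$ on $G_i$. In particular, the order of $a_i$
in $\Q/\Z$ is $|\det G_i|$.
\end{lemma}
\begin{proof}
Near the image of the point $[L_i]$, the surface $\widetilde{V}/G$ is
isomorphic to $\widetilde{V}/G_i$. The map $V/G_i \to V/G$ is \'etale in
codimension one, so we may compute log discrepancies over $V/G_i$.
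Diagonalize $G_i$ so that $L_i$ is the first coordinate axis. Then
$V/G_i$ is the toric surface given by the first quadrant in the lattice
$$
\Lambda = \{ (w_1,w_2) \in \Q^2 \ | \
\diag(e^{2\pi \sqrt{-1}\, w_1}, e^{2\pi \sqrt{-1}\, w_2}) \in G_i \}.
$$
The vectors $e_1, e_2$ are primitive in $\Lambda$, so a primitive vector
$w$ of the quadrant has log discrepancy $w_1 + w_2$. The central curve
corresponds to $v_0 = (1,1)/|Z|$. This gives $a_0$, and (2) is clear for
$i = 0$.

For $i \ge 1$ the point $[L_i]$ corresponds to the cone spanned by $v_0$
and $e_2$, which has multiplicity $n_i$. In its minimal regular
subdivision, the rays next to $e_2$ and to $v_0$ are generated by
$w = (v_0 + p_i e_2)/n_i$ and $(q_i v_0 + e_2)/n_i$, with $p_i, q_i$ as
stated. This proves (1). Finally $w_1 = 1/N_i$, so $w$ determines a
generator $g$ of $G_i$ with $\lambda_i(g) = e^{2\pi \sqrt{-1}/N_i}$ and
$\det g = e^{2 \pi \sqrt{-1}\, a_i}$. This proves (2).
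\end{proof}

If $\overline{G}$ is cyclic then $G$ fixes a line, so $G$ is cyclic.
Otherwise $\overline{G}$ is a dihedral, tetrahedral, octahedral or
icosahedral group. Then $r = 3$, and $(n_1,n_2,n_3)$ is $(2,2,n)$,
$(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ respectively.

\begin{lemma} \label{l.noncyclic}
Suppose that $G$ is not cyclic. Then $a_0 = 1/\mu$ for a positive integer
$\mu$. The index is $\mu$ or $3\mu$ in the tetrahedral case, and $\mu$
or $2\mu$ in the other cases. Two of $a_1, a_2, a_3$ have order $I$ in
$\Q/\Z$, and the remaining one has order $\mu$. If $I = 3\mu$, the
remaining one is $a_1$.
\end{lemma}
\begin{proof}
The order of $G$ is even, and an involution acting freely off the origin
equals $-1$. So $|Z| = 2\mu$ for some $\mu$, and $|\det Z| = \mu$. The
group $C = \det G/\det Z$ is a cyclic quotient of $\overline{G}$. Its
order $I/\mu$ therefore divides $3$ in the tetrahedral case, and divides
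$2$ otherwise.

The group $\overline{G}$ has generators $\gamma_1, \gamma_2, \gamma_3$
with product $1$, where $\gamma_i$ generates a conjugate of $G_i/Z$. If
$|C| = 2$, exactly two of them have nontrivial image in $C$. If
$|C| = 3$, then $\gamma_2$ and $\gamma_3$ have nontrivial image and
$\gamma_1$ does not. Now apply Lemma \ref{l.star}(2).
\end{proof}

\subsection{Sawtooth functions}
Write $\{t\}$ for the fractional part of $t$. Set
$\saw{t} = \{t\} - \frac12$ if $t \notin \Z$, and $\saw{t} = 0$ if
$t \in \Z$. For $\zeta \neq 1$ put
$$
\kappa(\zeta) = \frac{1+\zeta}{2(1-\zeta)}.
$$
For integers $k$ and $N \ge 1$ we have the classical expansion
\begin{equation} \label{e.fourier}
\saw{k/N} = \frac{1}{N} \sum_{\zeta^N = 1, \ \zeta \neq 1}
\kappa(\zeta) \zeta^k.
\end{equation}
To check it, let $F(k) = \frac1N \sum \zeta^k/(1-\zeta)$. Then
$F(1) = -(N-1)/(2N)$, and $F(k+1) - F(k) = 1/N$ for $0 < k < N$. This
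determines $F$, and the right hand side of \eqref{e.fourier} is
$(F(k) + F(k+1))/2$.

Let $\cA$ be the free abelian group on the symbols $[a]$, for $a \in \Q$
with $0 < a < \frac12$. Define $[a] \in \cA$ for all $a \in \Q$ by the
rules
$$
[a+1] = [a], \qquad [-a] = -[a], \qquad [0] = [\tfrac12] = 0.
$$
Then $\cA = \bigoplus_{\ell \ge 3} \cA_\ell$, where $\cA_\ell$ is spanned
by the $[a]$ with $a$ of order $\ell$ in $\Q/\Z$. The rank of $\cA_\ell$
is $\varphi(\ell)/2$. We write $d_\ell$ for the component of $d \in \cA$
in $\cA_\ell$. To $d = \sum c_a [a]$ we attach the odd periodic function
$$
S_d(m) = \sum c_a \saw{ma}, \qquad m \in \Z.
$$

\begin{prop} \label{p.indep}
If $d \neq 0$ then $S_d \neq 0$. The minimal period of $S_d$ is the least
common multiple of the $\ell$ with $d_\ell \neq 0$.
\end{prop}
\begin{proof}
There is a unique expansion $S_d(m) = \sum_\xi c(\xi) \xi^m$ as a finite
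sum over roots of unity, and the minimal period is the least common
multiple of the orders of the $\xi$ with $c(\xi) \neq 0$. By
\eqref{e.fourier}, the component $d_{\ell}$ contributes only to those
$\xi$ with $\xi^\ell = 1$. Let $\ell$ be maximal, with respect to
divisibility, among the integers with $d_\ell \neq 0$. It suffices to
show that $c(\xi) \neq 0$ for some $\xi$ of order $\ell$.

Let $U = (\Z/\ell)^\times$, and write $\bar{u}$ for the inverse of
$u \in U$. We have $d_\ell = \frac12 \sum_{u \in U} f(u) [u/\ell]$ for a
nonzero odd function $f$ on $U$. For $v \in U$ let
$\xi_v = e^{2\pi \sqrt{-1}\, v/\ell}$. By maximality only $d_\ell$
contributes to $c(\xi_v)$, and \eqref{e.fourier} gives
$$
c(\xi_v) = \frac{1}{2\ell} \sum_{u \in U} f(u) \kappa(\xi_{v\bar{u}})
= \frac{\sqrt{-1}}{4\ell} \sum_{u \in U} f(u) \cot(\pi v \bar{u}/\ell).
$$
Choose a character $\psi$ of $U$ with $\sum f(u)\psi(u) \neq 0$. It is
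odd, since $f$ is. The partial fraction expansion of the cotangent shows
that $\sum_{w \in U} \psi(w) \cot(\pi w/\ell) = (2\ell/\pi) L(1,\psi)$.
Hence
$$
\sum_{v \in U} \psi(v) c(\xi_v) =
\frac{\sqrt{-1}}{2\pi} L(1,\psi) \sum_{u \in U} f(u) \psi(u).
$$
By Dirichlet's theorem $L(1,\psi) \neq 0$ for every nontrivial character
modulo $\ell$, primitive or not. So some $c(\xi_v)$ is nonzero.
\end{proof}

\section{The relations among Riemann-Roch corrections}
Let $(X,x)$ be a log terminal surface singularity. Given a good
resolution, let $\delta_v$ be the number of other exceptional curves
which meet $E_v$, and define
$$
d(x) = \sum_v (2 - \delta_v) [a_v] \in \cA.
$$
This does not depend on the resolution. Indeed, blowing up a point where
two exceptional curves meet adds a curve with $\delta = 2$ and changes no
other $\delta_v$. Blowing up any other point of $E_v$ subtracts $[a_v]$
and adds $[a_v + 1]$. For the resolution of Lemma \ref{l.star} we obtain
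\begin{equation} \label{e.d}
d(x) = (2-r)[a_0] + \sum_{i=1}^r [a_i].
\end{equation}
For a projective log terminal surface $X$, set $d(X) = \sum_x d(x)$.

\begin{thm} \label{thm.main}
Let $x_1, \ldots, x_k$ be log terminal surface singularities, and let
$c_1, \ldots, c_k$ be integers. Put $R = \sum c_j R_{x_j}$ and
$d = \sum c_j d(x_j)$. Then:

(1) $R(m+1) - R(m) = -S_d(m)$ for all $m \in \Z$.

(2) $R = 0$ if and only if $d = 0$.

(3) The minimal period of $R$ is the least common multiple of the $\ell$
with $d_\ell \neq 0$.

In particular, two projective log terminal surfaces have the same Hilbert
function if and only if they have the same invariants $\chi(\co_X)$,
$K_X^2$ and $d(X)$.
\end{thm}

\begin{remark}
For a cyclic quotient singularity the minimal resolution is a chain, and
$d(x) = [a] + [a']$, where $a$ and $a'$ are the log discrepancies at its
two ends. For example, $\frac13(1,1)$ has $d = 2[\frac23]$, and (1) gives
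the familiar value $R_x(2) = -\frac13$.
\end{remark}

\begin{remark}
Cyclic and noncyclic singularities can cancel each other. The singularity
with a central $(-3)$-curve meeting three $(-2)$-curves has
$d = 3[\frac23] - [\frac13] = -4[\frac13]$, while $\frac16(1,1)$ has
$d = 2[\frac13]$. So a surface with one singular point of the first kind
and two of the second has a polynomial Hilbert function.
\end{remark}

We prove the theorem in three steps. Part (1) is linear in the
singularities, so in the first two steps we consider a single singularity
$V/G$.

\medskip

{\em Step 1.} We separate the eigenvalues. If $g \neq 1$ has eigenvalues
$\lambda$ and $\lambda'$, then neither equals $1$, and
$$
\frac{1 - \det g}{\det(1-g)} =
\frac{1 - \lambda\lambda'}{(1-\lambda)(1-\lambda')} =
\kappa(\lambda) + \kappa(\lambda').
$$
By \eqref{e.R},
\begin{equation} \label{e.split}
R_x(m) - R_x(m+1) = \frac{1}{|G|} \sum_{g \neq 1}
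\det(g)^m \bigl( \kappa(\lambda) + \kappa(\lambda') \bigr).
\end{equation}

\medskip

{\em Step 2.} We regroup \eqref{e.split} by eigenlines. For
$0 \le i \le r$, Lemma \ref{l.star}(2) and \eqref{e.fourier} give
$$
\sum_{g \in G_i \smallsetminus 1} \det(g)^m \kappa(\lambda_i(g))
= N_i \saw{m a_i}.
$$
So the nontrivial scalars contribute $2N_0 \saw{ma_0}$ to the sum in
\eqref{e.split}. An element which is not scalar has exactly two
eigenlines, and contributes one term for each. The nonscalar elements
having $L_i$ as an eigenline are those of $G_i \smallsetminus Z$, and the
orbit of $L_i$ has $|G|/N_i$ members. Hence this orbit contributes
$$
\frac{|G|}{N_i} \bigl( N_i \saw{ma_i} - N_0 \saw{ma_0} \bigr).
$$
Adding these contributions and dividing by $|G|$, we find
$$
R_x(m) - R_x(m+1) = \sum_{i=1}^r \saw{ma_i} +
\Bigl( \frac{2}{|\overline{G}|} - \sum_{i=1}^r \frac{1}{n_i} \Bigr)
\saw{ma_0}.
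$$
By \eqref{e.hurwitz} the last coefficient is $2 - r$. Comparing with
\eqref{e.d} proves (1).

\medskip

{\em Step 3.} Since $R(0) = 0$, part (1) shows that $R = 0$ if and only
if $S_d = 0$. Moreover $R$ and $S_d$ have the same periods: if $p$ is a
period of $S_d$, then $R(m+p) - R(m)$ is constant, and the constant is
zero because $R$ is bounded. Thus (2) and (3) follow from Proposition
\ref{p.indep}. Finally, the Hilbert function of $X$ determines
$\chi(\co_X)$ as its value at $0$, and $K_X^2$ by its growth. By
\eqref{e.rr} it then determines $\sum R_x$, so the last assertion follows
from (2). This proves Theorem \ref{thm.main}.

\section{Cancelling tuples of cyclic quotient singularities}

\subsection{Cones over an edge}
We follow the terminology of \cite{AK} and \cite{W}. Every cyclic
quotient singularity of index $\ell$ is the affine toric surface of a cone
$$
\sigma_\ell(c,c') = \operatorname{cone}\bigl( (c,\ell), (c',\ell) \bigr)
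$$
in the lattice $\Z^2$, where $c < c'$ are integers prime to $\ell$. We
identify a cone with its singularity. A shear and a reflection give
isomorphisms
\begin{equation} \label{e.moves}
\sigma_\ell(c,c') \simeq \sigma_\ell(c+\ell, c'+\ell) \simeq
\sigma_\ell(-c',-c).
\end{equation}
The singularity is a {\em $T$-singularity} if $\ell$ divides $c' - c$,
and it is {\em residual} if $c' - c < \ell$. Note that all cyclic quotient
singularities of index $1$ or $2$ are $T$-singularities.

If $c_0 < c_1 < \cdots < c_k$ are prime to $\ell$, we call the collection
$$
\sigma_\ell(c_0,c_1), \ \sigma_\ell(c_1,c_2), \ \ldots, \
\sigma_\ell(c_{k-1},c_k)
$$
a {\em subdivision} of $\sigma_\ell(c_0,c_k)$. We allow $k = 1$.
Geometrically, a subdivision is a toric crepant partial resolution.

\begin{lemma} \label{l.cone}
Let $\bar{c}$ denote the inverse of $c$ modulo $\ell$. Then
$$
d(\sigma_\ell(c,c')) = [\overline{c'}/\ell] - [\bar{c}/\ell].
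$$
\end{lemma}
\begin{proof}
A primitive vector $(s,t)$ of the cone has log discrepancy $t/\ell$. In
the minimal regular subdivision, the vector next to $(c,\ell)$ satisfies
$s\ell - ct = 1$, so $t \equiv -\bar{c}$ modulo $\ell$. The vector next
to $(c',\ell)$ satisfies $c't - s\ell = 1$, so $t \equiv \overline{c'}$.
These two vectors give the two ends of the exceptional chain.
\end{proof}

\subsection{Wormleighton's conjecture}
Let $\Delta(\ell)$ be the group of functions generated by the corrections
$R_\sigma$ of the residual singularities of index $\ell$. The
contribution of $\sigma$ to the anticanonical Hilbert series is
$Q_\sigma(t) = \sum_{k \ge 0} R_\sigma(-k)t^k$, and Wormleighton's
$\delta$-vector of $\sigma$ lists the coefficients of the numerator of
$Q_\sigma$. So $\Delta(\ell)$ is isomorphic to the $\delta$-lattice of
\cite{W}. A finite collection $\cB$ of cyclic quotient singularities,
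with repetitions allowed, is {\em cancelling} if
$R_\cB = \sum_{\sigma \in \cB} R_\sigma$ is zero. We put
$d(\cB) = \sum_{\sigma \in \cB} d(\sigma)$.

\begin{thm} \label{thm.cancel}
(1) For $\ell \ge 3$ the group $\Delta(\ell)$ has rank $\varphi(\ell)/2$.
More precisely, $R_\sigma \mapsto d(\sigma)$ identifies it with the
subgroup of $\cA_\ell$ consisting of the elements whose coefficients
have even sum.

(2) The sum of the groups $\Delta(\ell)$ is direct.

(3) A collection of cyclic quotient singularities is cancelling if and
only if it is a disjoint union of subdivisions of $T$-singularities.

(4) Two collections $\cB$ and $\cB'$ satisfy $R_\cB = R_{\cB'}$ if and
only if they are related by a sequence of the following operations and
their inverses: adding a $T$-singularity, and replacing a member by a
subdivision of it.
\end{thm}
\begin{proof}
By Theorem \ref{thm.main}(2), the rule $R_\sigma \mapsto d(\sigma)$
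defines an injective homomorphism from the group generated by all the
$R_\sigma$ to $\cA$. By Lemma \ref{l.cone} it takes $\Delta(\ell)$ into
$\cA_\ell$, which proves (2). For residual singularities, $c$ and $c'$
can be any two distinct units modulo $\ell$. So the image of
$\Delta(\ell)$ is generated by the elements $[a] + [a']$, where $a$ and
$a'$ have order $\ell$ and $a + a' \notin \Z$. In terms of the basis
$\epsilon_i$ of $\cA_\ell$, these are the elements $\pm 2\epsilon_i$ and
$\pm \epsilon_i \pm \epsilon_j$ with $i \neq j$. This proves (1).

Lemma \ref{l.cone} shows that $d$ is additive under subdivision and
vanishes on $T$-singularities. This gives the ``if'' parts of (3) and
(4).

Now let $\cB$ be cancelling. Then $d(\cB)_\ell = 0$ for each $\ell$, so
we may assume that all members have the same index $\ell$. We may also
assume that $\ell \ge 3$. Give $\sigma_\ell(c,c')$ a {\em left end}
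labelled $-c$ and a {\em right end} labelled $c'$, the labels being units
modulo $\ell$. The shear in \eqref{e.moves} preserves the labelled ends,
and the reflection interchanges them. By Lemma \ref{l.cone}, $d(\cB)$ is
the sum of $[\bar{u}/\ell]$ over the labels $u$ of all the ends. Since
$d(\cB) = 0$, each label $u$ occurs as often as $-u$. Since
$\ell \ge 3$, we have $u \neq -u$. So we can match all the ends in pairs
with opposite labels.

Form the graph whose vertices are the members of $\cB$ and whose edges
are the matched pairs. Every vertex has degree two, so the graph is a
disjoint union of cycles (loops and double edges are allowed). Let
$\tau_1, \ldots, \tau_k$ be one cycle. After reflections, we may assume
that the right end of $\tau_j$ is matched with the left end of
$\tau_{j+1}$, with indices taken modulo $k$. After shears, we then have
$\tau_j = \sigma_\ell(c_{j-1},c_j)$ with $c_0 < \cdots < c_k$. The match
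between $\tau_k$ and $\tau_1$ says that $c_k \equiv c_0$ modulo $\ell$.
Hence the cycle is a subdivision of a $T$-singularity. This proves (3).

Finally, suppose that $R_\cB = R_{\cB'}$. For each member
$\sigma_\ell(c,c')$ of $\cB'$ choose $c'' > c' + 1$ with $c'' \equiv c$
modulo $\ell$, and let $\cB''$ be the collection of the cones
$\sigma_\ell(c',c'')$. By adding $T$-singularities and subdividing them
we can pass from $\cB$ to $\cB \sqcup \cB' \sqcup \cB''$. The collection
$\cB \sqcup \cB''$ is cancelling, so by (3) it can be removed by the
inverse operations. This proves (4).
\end{proof}

Call $\cB$ {\em reduced} if it has no nonempty cancelling subcollection.
Let $\|d_\ell\|$ denote the sum of the absolute values of the
coefficients of $d_\ell$.

\begin{cor} \label{c.reduced}
Let $\cB$ be reduced, let $d = d(\cB)$, and let $b_\ell$ be the number of
members of $\cB$ of index $\ell \ge 3$. Then
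$$
\tfrac12 \|d_\ell\| \le b_\ell \le
\tfrac12 (\varphi(\ell) - 1) \|d_\ell\|.
$$
In particular $R_\cB$ determines the set of indices occurring in $\cB$,
and only finitely many reduced collections of residual singularities have
a given correction.
\end{cor}
\begin{proof}
Among the members of index $\ell$, match as many pairs of ends with
opposite labels as possible. Exactly $\|d_\ell\|$ ends remain unmatched.
The resulting graph has no cycles, since $\cB$ is reduced, so it is a
union of $\frac12\|d_\ell\|$ paths. As above, a path with $k \ge 1$
vertices is a subdivision given by integers $c_0 < \cdots < c_k$. These
are distinct modulo $\ell$, again because $\cB$ is reduced. Hence
$k \le \varphi(\ell) - 1$.
\end{proof}

The noncyclic singularities produce no new corrections.

\begin{cor} \label{c.basket}
The correction of any log terminal surface singularity is the sum of the
corrections of at most two residual cyclic quotient singularities. Hence
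the group generated by all the $R_x$ is
$\bigoplus_{\ell \ge 3} \Delta(\ell)$.
\end{cor}
\begin{proof}
If $a$ and $a'$ have the same order in $\Q/\Z$, then by Lemma
\ref{l.cone} the element $[a] + [a']$ is either zero or of the form
$d(\sigma)$ with $\sigma$ residual. If $x$ is cyclic, then $d(x)$ is such
an element. If not, then $d(x) = [a_1] + [a_2] + [a_3] + [-a_0]$ is a sum
of two such elements, by Lemma \ref{l.noncyclic}. Now apply Theorem
\ref{thm.main}(2).
\end{proof}

\begin{remark}
Let $P$ be a Fano polygon, that is, a convex lattice polygon with
primitive vertices and with the origin in its interior. Let $X_P$ be the
toric surface given by the cones over its edges. The number of lattice
points in the $k$-th dilate of the dual polygon $P^*$ is
$\chi(-kK_{X_P})$, and $K_{X_P}^2$ is twice the area of $P^*$. So two
Fano polygons have duals with the same Ehrhart quasi-polynomial if and
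only if the duals have the same area and the invariants $d(X_P)$ agree.
Lemma \ref{l.cone} computes $d(X_P)$ directly from the edges. By Theorem
\ref{thm.main}(3) and Corollary \ref{c.reduced}, the minimal period is
the least common multiple of the indices in any reduced basket of $X_P$,
in agreement with \cite[Theorem 3.4]{KW}.
\end{remark}

\section{Bounds for the corrections}
In this section we use Theorem \ref{thm.main}(1) to answer Blache's
question \eqref{e.question} and to bound $R_x$ itself. The new content is
the noncyclic case. For cyclic singularities see \cite{CM}, where there
is also a finer form of (1).

\begin{thm} \label{thm.blache}
Let $x$ be a log terminal surface singularity of index $I$. Then:

(1) $|R_x(m+1) - R_x(m)| \le 1 - 1/I$ for all $m \in \Z$. In particular,
$|R_x(2)| = |R_x(I-1)| \le 1 - 1/I$.

(2) $|R_x(m)| \le (m-1)(I-m)/I$ for $3 \le m \le I-2$.

(3) For every odd $I \ge 3$ there is a singularity of index $I$ with
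$R_x(2) = -(1 - 1/I)$. Thus (1) is sharp, and (2) does not extend to
$m = 2$ or $m = I-1$.
\end{thm}

\begin{proof}
If $I = 1$ then $R_x = 0$, so assume that $I \ge 2$. Write
$S = S_{d(x)}$ and
$$
\Sigma(j) = \sum_{k=1}^j S(k) = -R_x(j+1).
$$
Since $S(I-k) = -S(k)$, we have $\Sigma(I-1-j) = \Sigma(j)$ for
$0 \le j \le I-1$. If $x$ is not cyclic, we use the notation of Section
\ref{ss.star} and put
$$
\eta = \frac{1}{n_1} + \frac{1}{n_2} + \frac{1}{n_3} - 1 > 0.
$$

(1) If $x$ is cyclic, then $S(k) = \saw{ka} + \saw{ka'}$ with $a$ and
$a'$ of order $I$, so $|S(k)| \le 1 - 2/I$. Suppose that $x$ is not
cyclic, and let $t = \{ka_0\}$. Since $n_i a_i \equiv a_0$ modulo $1$, we
have $\{ka_i\} = (t + k_i)/n_i$ with $k_i$ an integer,
$0 \le k_i \le n_i - 1$. If $t = 0$, then
$$
|S(k)| \le \sum_{i=1}^3 \Bigl( \frac12 - \frac{1}{n_i} \Bigr)
= \frac12 - \eta < 1 - \frac1I.
$$
If $t \neq 0$, then
\begin{equation} \label{e.S}
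S(k) = \eta t + \sum_{i=1}^3 \frac{k_i}{n_i} - 1,
\end{equation}
so $-1 + \eta t \le S(k) \le 1 - \eta(1-t)$. In this case $S(k)$ is
congruent modulo $1$ to $k(a_1 + a_2 + a_3 - a_0)$, so it lies in
$\frac1I\Z$. As $|S(k)| < 1$, this proves (1).

\medskip

(2) Put $j = m-1$ and $B = j(I-1-j)/I$. We must show that
$|\Sigma(j)| \le B$. By symmetry we may assume that
$2 \le j \le (I-1)/2$. Then $B \ge j^2/(2j+1)$, so
\begin{equation} \label{e.B}
B \ge \tfrac45, \qquad \text{and} \qquad
B \ge \tfrac97 \ \text{ if } j \ge 3.
\end{equation}
Suppose that the order of $a$ in $\Q/\Z$ divides $I$ and exceeds $j$.
Then $\{a\}, \ldots, \{ja\}$ are distinct nonzero multiples of $1/I$, and
therefore
\begin{equation} \label{e.rearrange}
\Bigl| \sum_{k=1}^j \saw{ka} \Bigr| \le
\sum_{k=1}^j \Bigl( \frac12 - \frac{k}{I} \Bigr) = \frac{B}{2}.
\end{equation}
This settles the cyclic case. In the noncyclic case, Lemma
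\ref{l.noncyclic} shows that $j < \mu$ unless $I = 3\mu$. For
$0 < k < \mu$ we have $t = k/\mu$ and $k_i/n_i = \{kp_i/n_i\}$. There are
three cases.

\medskip

{\em Case 1: $\overline{G}$ is dihedral.} Here $j < \mu$, and
$a_1 = a_2 = \frac12 + \frac{1}{2\mu}$. For $0 < k < \mu$ this gives
$$
S(k) = \saw{ka_3} + \tfrac12 (-1)^{k+1}.
$$
By \eqref{e.rearrange}, $|\Sigma(j)| \le B/2$ if $j$ is even, and
$|\Sigma(j)| \le B/2 + 1/2$ if $j$ is odd. In the second case $j \ge 3$,
so $B > 1$ and the bound follows.

\medskip

{\em Case 2: $\overline{G}$ is not dihedral, and $j < \mu$.} Put
$$
\theta_i(j) = \sum_{k=1}^j
\Bigl( \Bigl\{ \frac{kp_i}{n_i} \Bigr\} - \frac{n_i - 1}{2n_i} \Bigr).
$$
Since $\sum_i (n_i - 1)/(2n_i) = 1 - \eta/2$, summing \eqref{e.S} gives
\begin{equation} \label{e.Sigma}
\Sigma(j) = -\frac{\eta}{2} \cdot \frac{j(\mu - 1 - j)}{\mu} +
\theta_1(j) + \theta_2(j) + \theta_3(j).
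\end{equation}
The function $\theta_i$ has period $n_i$. If $\rho$ is the remainder of
$j$ modulo $n_i$, the argument used for \eqref{e.rearrange} shows that
$$
-\frac{\rho(n_i - 2 - \rho)}{2n_i} \le \theta_i(j) \le
\frac{\rho(n_i - \rho)}{2n_i}.
$$
As $n_1 = 2$, $n_2 = 3$ and $n_3 \le 5$, it follows that $\theta_1(j)$ is
$0$ for even $j$ and $\frac14$ for odd $j$, and that
$$
0 \le \theta_2(j) \le \tfrac13, \qquad
-\tfrac15 \le \theta_3(j) \le \tfrac35.
$$
Also $\eta \le \frac16$ and $0 \le j(\mu-1-j)/\mu \le B$. By
\eqref{e.Sigma} and \eqref{e.B},
$\Sigma(j) \ge -\frac{1}{12}B - \frac15 \ge -B$. If $j \ge 3$, then
$\Sigma(j) \le \frac{71}{60} < \frac97 \le B$. If $j = 2$, then
$\Sigma(2) \le \frac{14}{15}$, which suffices for $I \ge 6$ since then
$B \ge 1$. The only remaining value is $I = 5$. There
$\Sigma(2) \in \frac15\Z$ by the proof of (1), so
$\Sigma(2) \le \frac45 = B$.

\medskip

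{\em Case 3: $\overline{G}$ is tetrahedral, $I = 3\mu$ and $j \ge \mu$.}
Let $-b$ be the self-intersection of the central curve. Adjunction on
this curve and Lemma \ref{l.star}(1) give
$ba_0 + 1 = \sum_i (q_i a_0 + 1)/n_i$. Here $q_i = p_i$, so
$$
\mu = 6b - 3 - 2(p_2 + p_3).
$$
If $p_2 = p_3$, then $\mu p_2 \equiv -1$ modulo $3$, so the order of
$a_2 = (1 + \mu p_2)/(3\mu)$ divides $\mu$. This contradicts Lemma
\ref{l.noncyclic}. Hence $\{p_2,p_3\} = \{1,2\}$ and $\mu \equiv 3$
modulo $6$.

Formula \eqref{e.Sigma} now gives $\Sigma(\mu - 1) = \frac23$. Modulo
$1$ we have $\mu a_0 \equiv \mu a_1 \equiv 0$ and
$\mu a_2 \equiv \mu a_3 \equiv \frac13$, so $S(\mu) = -\frac13$. For
$0 < s < \mu$, formula \eqref{e.S} and the identity
$\{\frac{1+s}{3}\} + \{\frac{1-s}{3}\} = \frac23$ give
$$
S(\mu + s) = \frac{s}{6\mu} + \Bigl\{ \frac{s}{2} \Bigr\} - \frac13.
$$
Writing $j = \mu + s$ with $0 \le s < \mu$, we obtain
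$$
\Sigma(j) = \frac13 + \theta_1(s) - \frac{s(\mu - 1 - s)}{12\mu}.
$$
Therefore $|\Sigma(j)| \le \max(\frac{7}{12}, \frac{\mu}{48})$. On the
other hand $B \ge (2\mu - 1)/3$, because $\mu \le j \le (I-1)/2$. Since
$\mu \ge 3$, this proves (2).

\medskip

(3) Take a central $(-3)$-curve with three chains of $(-2)$-curves, of
lengths $1$, $1$ and $I-2$. Adjunction shows that the log discrepancy is
$1/I$ on the central curve and $(I+1)/(2I)$ on the two short chains, and
that it takes the values $2/I, \ldots, (I-1)/I$ along the long chain. So
the singularity is log terminal, and since $I$ is odd it has index $I$.
We have
$$
-R_x(2) = S(1) = 2 \cdot \frac{1}{2I} +
\Bigl( \frac12 - \frac1I \Bigr) - \Bigl( \frac1I - \frac12 \Bigr)
= 1 - \frac1I.
$$
Since $R_x(1) = 0$, this proves (3).
\end{proof}

\begin{remark}
Inequality \eqref{e.question} does not extend to log canonical
singularities, with $R_x$ defined by \eqref{e.rr}. Let $X$ be a
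projective surface with one singular point $x$. Suppose that the
exceptional divisor $E$ of the minimal resolution $\pi \colon Y \to X$
is a $(-3)$-curve with three chains of two $(-2)$-curves. The singularity
is rational, and its log discrepancies, from the center outwards, are
$0$, $\frac13$ and $\frac23$. Hence $K_X^2 = K_Y^2 + 1$, and
$\co_X(-K_X) = \pi_*\co_Y(D)$ for
$D = \lfloor -\pi^*K_X \rfloor = -K_Y - E$.

For each $k \ge 0$ the divisor $D - kE$ has degree $-1$ on the central
curve and nonnegative degree on the others. So $H^1(E, \co_E(D - kE)) = 0$,
and $R^1\pi_*\co_Y(D) = 0$ by the theorem on formal functions. Since
$K_Y \cdot E = 1$ and $E^2 = -3$, Riemann-Roch on $Y$ gives
$\chi(-K_X) = \chi(\co_X) + K_Y^2$. Thus $R_x(-1) = -1$, while
$R_x(0) = 0$.
\end{remark}

\end{document}
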